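\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\ov}{\overline}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

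\title[Elementary equivalence of PAC structures]{A short proof of the Elementary Equivalence Theorem for PAC structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dobrowolski, Hoffmann and Lee which derives elementary equivalence of PAC structures from an isomorphism of their absolute Galois groups. The proof covers both the saturated and the non-saturated case. In the second case it shows that the sortedness assumption on the isomorphism is redundant.
\end{abstract}
\maketitle

\section{Introduction}

A field is \emph{pseudo-algebraically closed} (PAC) when every absolutely irreducible variety over it has a rational point. Such fields entered model theory with the work of Ax on finite fields \cite{Ax}. The basic tool for studying them is the Elementary Equivalence Theorem of Jarden and Kiehne (Theorem 3.2 in \cite{JK}, Theorem 20.3.3 in \cite{FJ}). It says that two perfect PAC fields are elementarily equivalent over a common subfield as soon as their absolute Galois groups are isomorphic over the absolute Galois group of that subfield.

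Hrushovski carried the PAC property over to strongly minimal theories in \cite{Hr}, and Pillay and Polkowska to stable theories in \cite{PP}. We use Hoffmann's definition from \cite{Ho1}, which involves no saturation. In this setting Dobrowolski, Hoffmann and Lee proved two forms of the Elementary Equivalence Theorem. Proposition 3.6 in \cite{DHL} treats saturated (more precisely, $\kappa$-PAC) structures. The main result, Theorem 5.11 in \cite{DHL}, treats arbitrary PAC structures. It assumes that PAC is a first order property and that the isomorphism of Galois groups is \emph{sorted}, i.e.\ respects the sorts in which finite Galois extensions are generated. Hoffmann and Lee build on these results in \cite{HL}, and we know of no other proof of them.

The proof in \cite{DHL} has two stages. The saturated case is obtained from an Embedding Lemma by a recursion which carries along commuting diagrams of Galois groups. For the general case, the finite Galois extensions of an ultraproduct are described, and the given isomorphism is lifted, one finite quotient at a time, to the absolute Galois groups of ultrapowers. Sortedness is what makes this lifting possible.

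We regard the isomorphism as an action of one abstract group on two algebraic closures, and we prove a finite statement about this action, the Approximation Lemma (Lemma \ref{approx}). It holds in every PAC structure, saturated or not, and we use it twice. In the given structures, it shows that the two actions have the same stabilizers in each sort. In a saturated extension, taken with the group as an additional sort, it provides the back-and-forth step.

The absolute Galois groups of the saturated structures never appear. Hence the lifting and its supporting material (Section 4 and Lemmas 5.4, 5.5 and 5.9 in \cite{DHL}) are not needed, and the main theorem does not pass through the $\kappa$-PAC case. Sortedness is not used either, so Theorem \ref{main} also gives a full positive answer to Question 3.10 in \cite{DHL}.

Several ingredients are borrowed. The idea of letting a Galois group act diagonally on an independent amalgam, and then specializing invariants into the PAC structure, comes from the Embedding Lemma (Lemma 2.1 in \cite{JK}, Lemma 20.2.2 in \cite{FJ}, Lemma 3.3 in \cite{DHL}; see also the proof of Theorem 4.4 in \cite{Ho2}). The back-and-forth strategy goes back to \cite{JK} as well. Coding finite orbits is the basic device of Poizat's Galois theory \cite{Po}, and a code of a finite set of pairs, much like ours, is used for another purpose in Example 2.5 in \cite{DHL}. For fields, ultraproducts of Galois groups are used in Lemma 20.3.1 in \cite{FJ}. Our contribution is the finite form of the embedding argument, and the observation that together with compactness it suffices.

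Section \ref{sec:def} contains the definitions and the translation into group actions. In Section \ref{sec:approx} we prove the Approximation Lemma, and in Section \ref{sec:main} the main theorem. Section \ref{sec:sat} adds the few lines needed for $\kappa$-PAC structures.

As in \cite{DHL}, $T$ is the Morleyisation of $T_0^{\mathrm{eq}}$ for a complete stable theory $T_0$, its language is $\CL$, and $\FC$ is a monster model. Thus $T$ eliminates quantifiers, and every definable set $R$ has a code $\ulcorner R\urcorner\in\FC$. Sets of parameters are small. Unless stated otherwise, types, closures, definability and elementary maps are meant in $\FC$. We write $\ov{A}$ for $\acl(A)$, and $\CG(A)$ for the profinite group $\aut(\ov{A}/\dcl(A))$. From stability theory we use only that a type over an algebraically closed set has exactly one non-forking extension to any larger set (see Section 8.5 in \cite{TZ}).

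\section{PAC substructures and Galois actions}\label{sec:def}

\begin{definition}
An extension $F\subseteq D$ is \emph{regular} if $\dcl(D)\cap\ov{F}=\dcl(F)$. A substructure of $\FC$ is \emph{PAC} if it is existentially closed in each of its regular extensions. \emph{PAC is a first order property} if, among the substructures of models of $T$, the PAC ones are axiomatized by a set of $\CL$-sentences.
\end{definition}

The next fact is standard (compare Corollary 3.39 in \cite{Ho1}).

\begin{fact}\label{glue}
Let $B=\ov{B}\subseteq U\cap V$ and $U\ind_B V$. If elementary permutations $\sigma$ of $U$ and $\tau$ of $V$ restrict to the same permutation of $B$, then some automorphism of $\FC$ extends both.
\end{fact}

\begin{proof}
Extend $\tau$ to $\tau'\in\aut(\FC)$, and let $u$ enumerate $U$. The tuples $\tau'(u)$ and $\sigma(u)$ have the same type over $B$, and each is independent from $V$ over $B$. So some $\rho\in\aut(\FC/V)$ sends $\tau'(u)$ to $\sigma(u)$. Take $\rho\tau'$.
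\end{proof}

In the following definition the group carries no topology. We write $Ga$ for the orbit of $a$ and $G_a$ for its stabilizer.

\begin{definition}
Let $G$ be a group, and let $E$ and $F$ be definably closed.
\begin{enumerate}
\item A \emph{Galois action} of $G$ over $F$ is an action on $\ov{F}$ by elementary permutations whose set of fixed points is $F$.
\item A \emph{matched triple} $(G,E,F)$ consists of Galois actions of $G$ over $E$ and over $F$ such that $\{G_a: a\in\ov{E}\}=\{G_b: b\in\ov{F}\}$.
\item A \emph{link} of $(G,E,F)$ is a $G$-equivariant elementary bijection $f:A\to B$, where $A\subseteq\ov{E}$ and $B\subseteq\ov{F}$ are algebraically closed and $G$-invariant.
\end{enumerate}
\end{definition}

The two actions need not agree on $\ov{E}\cap\ov{F}$; the context will show which one is meant. The inverse of a link of $(G,E,F)$ is a link of $(G,F,E)$. In a Galois action over $F$, the orbit of a finite tuple consists of conjugates over $F$, so it is finite. The code of such an orbit belongs to $\ov{F}$ and is fixed by $G$, so it belongs to $F$.

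\begin{lemma}\label{translate}
Assume that
\begin{itemize}
\item $L\subseteq E$ and $M\subseteq F$ are definably closed,
\item $\Phi_0\in\aut(\FC)$ maps $L$ onto $M$,
\item $\varphi:\CG(F)\to\CG(E)$ is a continuous isomorphism, and $\varphi(g)$ agrees with $\Phi_0^{-1}g\Phi_0$ on $\ov{L}$ for every $g\in\CG(F)$.
\end{itemize}
Let $G=\CG(F)$ act on $\ov{F}$ naturally and on $\ov{E}$ through $\varphi$. Then $(G,E,F)$ is a matched triple, and $\Phi_0|_{\ov{L}}:\ov{L}\to\ov{M}$ is a link.
\end{lemma}

\begin{proof}
Both actions are Galois, and the last assumption says that $\Phi_0|_{\ov{L}}$ is equivariant. Stabilizers of elements of $\ov{F}$ are open. Conversely, an open subgroup $H$ contains the stabilizer of a finite tuple $c$ from $\ov{F}$, and then $H$ is the stabilizer of $\ulcorner Hc\urcorner\in\ov{F}$. Since $\varphi$ is a homeomorphism, the same applies to $\ov{E}$. So on both sides the stabilizers are exactly the open subgroups of $G$.
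\end{proof}

Let us say that \emph{links of $(G,E,F)$ extend below $\kappa$} if, for every link $f:A\to B$ and every algebraically closed $G$-invariant $A'$ with $A\subseteq A'\subseteq\ov{E}$ and $|A'|<\kappa$, the map $f$ extends to an equivariant elementary map $A'\to\ov{F}$. The image of such a map is algebraically closed and $G$-invariant, so the extension is again a link.

\begin{lemma}\label{baf}
Let $\kappa>|T|$, and suppose that links of $(G,E,F)$ and of $(G,F,E)$ extend below $\kappa$. If some link of size less than $\kappa$ extends $\id_K$, where $K\subseteq E\cap F$, then $E\equiv_K F$.
\end{lemma}

\begin{proof}
Let $f:A\to B$ be a link of size less than $\kappa$. Being equivariant, it maps $A\cap E$ onto $B\cap F$, and this restriction is a partial isomorphism between the structures $E$ and $F$. For $e\in E$, the set $\acl(Ae)$ is $G$-invariant and has size less than $\kappa$, so $f$ extends to it. The same holds for $f^{-1}$ and elements of $F$. Hence these restrictions form a back-and-forth system between $E$ and $F$.
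\end{proof}

\section{The Approximation Lemma}\label{sec:approx}

In this section $(G,E,F)$ is a matched triple and $f:A\to B$ is a link. We first describe a copy of $\ov{E}$ in terms of $\ov{F}$ and a tuple which is regular over $F$.

\begin{lemma}\label{codes}
There are $\alpha\in\aut(\FC)$ extending $f$ and, for each $a\in\ov{E}$, elements $c_a\in\ov{F}$, $d_a\in\FC$ and a $\emptyset$-definable partial function $t_a$, such that for every subtuple $d$ of $(d_a)_{a\in\ov{E}}$:
\begin{enumerate}
\item $t_a(gc_a,d_a)=\alpha(ga)$ for all $a\in\ov{E}$ and $g\in G$,
\item $F\subseteq Fd$ is regular,
\item $\tp(d/C)\vdash\tp(d/\ov{C})$ whenever $C=\ov{C}\cap F$, in particular for $C=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha$ extending $f$ with $\alpha(\ov{E})\ind_B\ov{F}$. For $a\in\ov{E}$, choose $c_a\in\ov{F}$ with the same stabilizer as $a$. Then the finite set
$$R_a:=\{(gc_a,\alpha(ga)) : g\in G\}$$
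is the graph of a function. Put $d_a:=\ulcorner R_a\urcorner$. The function is definable over $d_a$, so it has the form $t_a(\,\cdot\,,d_a)$. This gives (1).

Let $g\in G$. As $f$ is equivariant, the permutation $\alpha(a)\mapsto\alpha(ga)$ of $\alpha(\ov{E})$ and the permutation $b\mapsto gb$ of $\ov{F}$ restrict to the same permutation of $B$. By Fact \ref{glue} they have a common extension $\tilde{g}\in\aut(\FC)$. It permutes each $R_a$, so it fixes $Fd$ pointwise. Thus every element of $\dcl(Fd)\cap\ov{F}$ is fixed by $G$ and belongs to $F$. This gives (2).

For (3), suppose that $\models\psi(d,b)$, where $b$ is a finite tuple from $\ov{C}$. Applying the automorphisms $\tilde{g}$, we see that $d$ satisfies $(\forall y\in Gb)\,\psi(z,y)$. This formula implies $\psi(z,b)$, and it is over $C$ because $\ulcorner Gb\urcorner\in\ov{C}\cap F=C$.
\end{proof}

\begin{lemma}[Approximation Lemma]\label{approx}
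Assume that
\begin{itemize}
\item $F$ is PAC,
\item $X=\{a_1,\ldots,a_n\}\subseteq\ov{E}$ is $G$-invariant,
\item $\theta$ is an $\CL$-formula and $\models\theta(a_1,\ldots,a_n)$.
\end{itemize}
Then there is a sort-preserving equivariant map $h:X\to\ov{F}$ which agrees with $f$ on $X\cap A$ and satisfies $\models\theta(h(a_1),\ldots,h(a_n))$.
\end{lemma}

\begin{proof}
We use Lemma \ref{codes}. By (1), the tuple $d=(d_a)_{a\in X}$ satisfies the following formulas in $z=(z_a)_{a\in X}$, each read as asserting also that its terms are defined:
\begin{align*}
&\theta\big(t_{a_1}(c_{a_1},z_{a_1}),\ldots,t_{a_n}(c_{a_n},z_{a_n})\big),\\
&t_a(c_a,z_a)=f(a) &&\text{for } a\in X\cap A,\\
&t_a(gc_a,z_a)=t_{ga}(c_{ga},z_{ga}) &&\text{for } a\in X,\ g\in G.
\end{align*}
They have parameters in $\ov{F}$, and there are finitely many of them, since orbits are finite. By (3), they all follow from one formula $\chi(z)\in\tp(d/F)$, which we may take quantifier-free. By (2), $F$ is existentially closed in $\dcl(Fd)$, so $\chi$ has a solution $d'$ in $F$.

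Put $h(a):=t_a(c_a,d'_a)$, an element of $\ov{F}$ of the same sort as $a$. Each $g\in G$ is elementary on $\ov{F}$ and fixes $d'$, so the third line gives
$$g\,h(a)=t_a(gc_a,d'_a)=h(ga).$$
The first two lines give the remaining properties of $h$.
\end{proof}

\section{The case of arbitrary PAC structures}\label{sec:main}

The following is Theorem 5.11 in \cite{DHL} with the sortedness assumption removed.

\begin{theorem}[Elementary Equivalence Theorem]\label{main}
Let PAC be a first order property, and assume that
\begin{itemize}
\item $K\subseteq L\subseteq E$ and $K\subseteq M\subseteq F$ are definably closed substructures of $\FC$,
\item both $E$ and $F$ are PAC,
\item $\Phi_0\in\aut(\FC/K)$ maps $L$ onto $M$,
\item $\varphi:\CG(F)\to\CG(E)$ is a continuous isomorphism making this diagram commute:
$$\xymatrix@C=6pc{
\CG(F)\ar[r]^{\varphi}\ar[d]_{\res} & \CG(E)\ar[d]^{\res}\\
\CG(M)\ar[r]_{g\,\mapsto\,\Phi_0^{-1}g\Phi_0} & \CG(L)
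}$$
\end{itemize}
Then $E\equiv_K F$.
\end{theorem}

\begin{proof}
Lemma \ref{translate} gives a matched triple $(G,E,F)$ with the link $f_0:=\Phi_0|_{\ov{L}}$.

\medskip
\noindent\textbf{Part A: stabilizers match in each sort.}
Let $a\in\ov{E}$. Apply Lemma \ref{approx} to $f_0$, the orbit $X=Ga$, and the formula saying that the elements of $X$ are pairwise distinct. We get an equivariant injection $h$, so $h(a)\in\ov{F}$ has the same sort and the same stabilizer as $a$. By symmetry, for every sort $S$,
\begin{equation}\label{sorts}
\{G_a : a\in S(\ov{E})\}=\{G_b : b\in S(\ov{F})\}.
\end{equation}

\medskip
\noindent\textbf{Part B: saturation.}
Take a small $N\preceq\FC$ containing $E\cup F$. Expand it to a structure $\CN$ by adding predicates for $E$, $F$, $P:=\ov{E}$ and $Q:=\ov{F}$, a new sort for the group $G$, and the graphs of the two actions. Fix $\kappa>|L|+|T|$, and let $\CN^*\succeq\CN$ be $\kappa$-saturated. We may assume that $N\preceq N^*\preceq\FC$. The following properties are expressed by sets of sentences true in $\CN$, so they hold in $\CN^*$:
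\begin{enumerate}
\item[(i)] $P^*$ and $Q^*$ are algebraically closed,
\item[(ii)] $G^*$ acts on $P^*$ and on $Q^*$ by elementary permutations, with sets of fixed points $E^*$ and $F^*$,
\item[(iii)] in each sort, the elements of $P^*$ and those of $Q^*$ have the same stabilizers.
\end{enumerate}
For (iii), note that \eqref{sorts} is the sentence
$$\forall x\in S(P)\ \exists y\in S(Q)\ \forall g\in G\ (gx=x\leftrightarrow gy=y)$$
together with the one in which $P$ and $Q$ are interchanged.

By (i) and (ii), $E^*$ and $F^*$ are definably closed. They are elementary extensions of the $\CL$-structures $E$ and $F$, so they are PAC.

Next, $\ov{E^*}$ is the set of those elements of $P^*$ whose $G^*$-orbit is finite. Indeed, an element of $\ov{E^*}$ belongs to $P^*$ by (i), and its orbit consists of conjugates over $E^*$ by (ii). Conversely, the code of a finite orbit belongs to $P^*$ and is fixed by $G^*$, so it belongs to $E^*$. The same description holds for $\ov{F^*}$ in $Q^*$.

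Thus the two actions restrict to Galois actions over $E^*$ and $F^*$. Finiteness of an orbit depends only on the stabilizer, so $(G^*,E^*,F^*)$ is a matched triple by (iii). For $a\in\ov{L}$, the $G$-orbit of the pair $(a,f_0(a))$ is a finite set definable in $\CN$, so it equals the $G^*$-orbit of this pair. Hence $f_0$ is a link of $(G^*,E^*,F^*)$.

\medskip
\noindent\textbf{Part C: links of $(G^*,E^*,F^*)$ extend below $\kappa$.}
Let $f:A\to B$ be a link, and let $A\subseteq A'\subseteq\ov{E^*}$, where $A'$ is algebraically closed, $G^*$-invariant and of size less than $\kappa$. Consider in $\CN^*$ the following conditions on variables $(y_a)_{a\in A'}$:
\begin{itemize}
\item $y_a\in Q^*$ for $a\in A'$, and $y_a=f(a)$ for $a\in A$,
\item $\theta(y_{a_1},\ldots,y_{a_n})$, for each $\CL$-formula $\theta$ such that $\models\theta(a_1,\ldots,a_n)$,
\item $\forall g\in G^*\ (ga=a'\rightarrow gy_a=y_{a'})$, for $a,a'\in A'$ of the same sort.
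\end{itemize}
Any finitely many of them involve only indices from a finite $G^*$-invariant set $X\subseteq A'$. They are then satisfied by $y_a=h(a)$, where $h$ comes from Lemma \ref{approx} applied to $(G^*,E^*,F^*)$ and $f$. There are fewer than $\kappa$ variables and parameters, so by saturation some $(b_a)_{a\in A'}$ satisfies all the conditions. The map $a\mapsto b_a$ extends $f$, and it is elementary and equivariant. In particular each $b_a$ has a finite orbit, so $b_a\in\ov{F^*}$, as required.

\medskip
By symmetry, links of $(G^*,F^*,E^*)$ extend below $\kappa$ too. Lemma \ref{baf}, applied to $f_0$, now gives $E\preceq E^*\equiv_K F^*\succeq F$.
\end{proof}

\begin{remark}
In our notation, $\varphi$ is a sorted isomorphism (Definition 5.2 in \cite{DHL}) if for every sort $S$ and every open normal subgroup $H$ of $G$, the group $G/H$ acts faithfully on $S(\ov{E})^H$ exactly when it acts faithfully on $S(\ov{F})^H$. Faithfulness means that $H$ is the intersection of those stabilizers of elements of the sort which contain $H$. So \eqref{sorts} shows that $\varphi$ is automatically sorted, and this does not use that PAC is a first order property. There is no conflict with Example 5.8 in \cite{DHL}, where the substructures are not required to be PAC.
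\end{remark}

Taking $K=L=M=E$ and $\Phi_0=\id$, we remove sortedness from Corollary 5.13 in \cite{DHL} as well.

\begin{cor}
Let PAC be a first order property, and let $E\subseteq F$ be definably closed PAC structures. If $\res:\CG(F)\to\CG(E)$ is bijective, then $E\preceq F$.
\end{cor}

\section{The case of \texorpdfstring{$\kappa$}{kappa}-PAC structures}\label{sec:sat}

A substructure $F$ is \emph{$\kappa$-PAC} if it realizes every stationary type over a subset of $F$ of size less than $\kappa$. As in the proof of Lemma 3.3 in \cite{DHL}, the type may have any number of variables less than $\kappa$. The following is Proposition 3.6 in \cite{DHL}. Here PAC need not be a first order property.

\begin{prop}
Assume that
\begin{itemize}
\item $L$, $M$, $E$, $F$, $\Phi_0$ and $\varphi$ are as in Lemma \ref{translate},
\item $\Phi_0$ fixes $K\subseteq L\cap M$ pointwise,
\item both $E$ and $F$ are $\kappa$-PAC, for some $\kappa>|L|+|M|+|T|$.
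\end{itemize}
Then $E\equiv_K F$.
\end{prop}

\begin{proof}
By Lemmas \ref{translate} and \ref{baf} and by symmetry, it is enough to show that links of $(G,E,F)$ extend below $\kappa$. Let a link $f:A\to B$ and a set $A'$ be given. Apply Lemma \ref{codes}, and put $d=(d_a)_{a\in A'}$.

Choose $C\subseteq F$ of size less than $\kappa$ such that $\ov{C}$ contains $B$ and the orbits $Gc_a$ for $a\in A'$. Replacing $C$ by $\ov{C}\cap F$, we get $\tp(d/C)\vdash\tp(d/\ov{C})$ from Lemma \ref{codes}(3). So $\tp(d/C)$ is stationary, it has a realization $d'$ in $F$, and some $\tau\in\aut(\FC/\ov{C})$ sends $d$ to $d'$.

The elementary map $h:=\tau\alpha|_{A'}$ extends $f$. Applying $\tau$ to Lemma \ref{codes}(1) gives $h(ga)=t_a(gc_a,d'_a)$ for $a\in A'$ and $g\in G$. Hence $h(a)=t_a(c_a,d'_a)\in\ov{F}$ and $g\,h(a)=h(ga)$.
\end{proof}

\end{document}
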